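\documentclass[onecolumn,amsmath,amssymb,nofootinbib,11pt,a4paper]{revtex4}
\usepackage[T1]{fontenc}

\begin{document}
\title{Holographic Einstein ring from a short pulse, and exact ring laws\\
for a charged black hole in conformal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Einstein ring built from the boundary response of an AdS black hole is usually identified with the photon ring on numerical evidence. For a source switched on at a finite time, we prove an explicit high-frequency formula for the image, which holds uniformly across the photon ring. For a short pulse it implies that the brightest ring converges to the photon ring when first the frequency and then the observation time become large. The proof covers a general class of spherical black holes. For the charged black hole of conformal gravity we then find the dependence of the ring on the temperature $T$, the chemical potential $u$ and the parameter $c_0$ exactly. The previously reported growth of the ring with decreasing $T$ and with increasing $u$ holds for small black holes, and both trends reverse for large ones. Finally, the radii of successive rings determine the whole metric. They converge with the exponent $(1+Q^2)^{1/4}$, which for nonzero charge exceeds every value allowed in Einstein gravity by the null energy condition.
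\end{abstract}

\maketitle

\section{Introduction}

The bending of light is among the oldest tests of general relativity, and the Event Horizon Telescope has carried it into the strong-field region~\cite{EHT}. Rays passing near the photon sphere of a black hole wind around it many times and form a sequence of rings at the edge of the shadow~\cite{Gralla}.

Hashimoto, Kinoshita and Murata showed how to look for such rings through the AdS/CFT correspondence~\cite{HKM1,HKM2}. An oscillating source is placed at one pole of the boundary sphere, and the response near the other pole is passed through a virtual lens. They found numerically a bright ring close to the photon ring. They also noted that its radius fluctuates around the geodesic prediction even at high frequency. The construction has since been applied to charged, Gauss--Bonnet and monopole backgrounds, among others~\cite{Liu,GB,Monopole}.

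Conformal gravity is a natural place to ask whether the image can tell theories apart, because its charged black hole~\cite{Riegert,Li} differs qualitatively from the Reissner--Nordstr\"om solution. Hu, Zeng, Li and Xu computed its holographic image at frequencies up to $\omega=80$~\cite{Hu}. They reported agreement with the photon ring, and a radius that grows as $T$ falls and as $u$ or $c_0$ rises. They proposed the temperature dependence as a distinction from Einstein gravity.

The closest analytic work concerns the correlator itself. Its WKB form and its long-lived poles are known~\cite{Festuccia,Dodelson,Jia}, and so are its bulk-cone singularities on null geodesics~\cite{Hubeny,Dodelson}. Riojas argued that the photon sphere should be imaged with the short-lived modes only~\cite{Riojas}. Boundary wave packets were used to launch bulk rays in~\cite{CaronHuot,Kinoshita}. We build on these ideas. To our knowledge, however, there is no proof for any source that the brightest holographic ring tends to the photon ring.

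In this paper we give such a proof for a pulsed source. At a finite time only finitely many echoes of the pulse contribute at a given angle, so the image has a limit that can be computed completely (Result~1). In this limit the brightest ring approaches the photon ring at late times (Result~2). For conformal gravity we then determine exactly when the three trends of~\cite{Hu} hold (Result~3). The sign of the temperature dependence turns out to distinguish only small from large black holes. A quantity that does separate the two theories is the spacing of successive rings (Result~4).

In section~\ref{sec2} we define the response function and derive its high-frequency form. Section~\ref{sec3} adds the lens and obtains the image. Section~\ref{sec4} locates the brightest ring. In section~\ref{sec5} we evaluate the ring radii in conformal gravity and compare them with earlier results. We conclude in section~\ref{sec6}.

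\section{The holographic response of the charged AdS black hole}
\label{sec2}

With $z=1/r$ and unit AdS radius, the solution used in~\cite{Li,Hu} is
\begin{equation}
ds^2=\frac{1}{z^2}\Big(-f\,dt^2+\frac{dz^2}{f}+d\Omega^2\Big),\qquad
f=1+c_1z+c_0z^2+d\,z^3,\qquad A=-Qz\,dt,
\end{equation}
where $Q\ge0$ and
\begin{equation}
c_0^2-3c_1d=q^2,\qquad q\equiv\sqrt{1+Q^2}.
\label{constraint}
\end{equation}
The horizon $z_h=1/r_h$ is the first positive zero of $f$. The temperature is $T=-f'(z_h)/4\pi$ and the chemical potential is $u=Q/r_h$.

As in~\cite{Hu}, the probe is a scalar of charge $e$ and mass squared $-2$. Put $x=\int_0^z dz/f\in[0,\infty)$, $\lambda=l+\frac12$ and $\Phi=z\,e^{-i\zeta t}\psi(x)P_l(\cos\theta)$. The Klein--Gordon equation becomes
\begin{equation}
\mathcal P\psi\equiv-\psi''+\big[\lambda^2f+U-(\zeta-a)^2\big]\psi=0,\qquad
a=eQz,\quad U=f\Big(\frac{c_1}{z}-d\,z-\frac14\Big).
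\end{equation}
In this gauge the frequency is the one called $\hat\omega$ in~\cite{Hu}. For $\mathrm{Im}\,\zeta>0$ the ingoing solution is the square-integrable one. Its boundary expansion defines the response $G_l$:
\begin{equation}
\psi=1+c_1x\log x+G_l(\zeta)\,x+o(x).
\end{equation}
The logarithm does not appear in~\cite{Hu}, but it is forced by the term $c_1/x$ in $U$. Changing its scale adds a constant to $G_l$, which is a contact term.

Sections~\ref{sec2}--\ref{sec4} use only the following properties.
\begin{itemize}
\item[(H1)] The real functions $f>0$ and $a$ are smooth and bounded on $[0,\infty)$, $f(0)=1$, and $U-c_1/x$ is real and bounded.
\item[(H2)] The function $f$ attains a global maximum $f_p>1$ at a point $x_p$, and $df/dx>0$ at every $x<x_p$ where $f>1$.
\end{itemize}
They also hold, for example, for the Schwarzschild--AdS and Reissner--Nordstr\"om--AdS black holes. The point $x_p$ is the photon sphere, and the photon ring is at the angle $\theta_c$ given by $\sin\theta_c=b_c\equiv f_p^{-1/2}$.

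A null ray entering from the boundary with impact parameter $b\in[0,1)$ has radial velocity $k=\sqrt{1-b^2f}$, with initial value $k_0=\sqrt{1-b^2}$. For $b_c<b<1$ it turns at a simple zero $x_b$ of $k^2$. We define the smooth functions
\begin{equation}
S=2\int_0^{x_b}\! k\,dx,\qquad \tau=2\int_0^{x_b}\frac{dx}{k},\qquad
\varphi=2\int_0^{x_b}\frac{bf\,dx}{k},\qquad \alpha=2\int_0^{x_b}\frac{a\,dx}{k}.
\end{equation}
Here $\tau(b)$ is the return time and $\varphi(b)$ is the angle swept. They satisfy
\begin{equation}
S'=-\varphi,\qquad \tau=S+b\varphi,\qquad \tau'=b\varphi'.
\label{legendre}
\end{equation}
The ray equations are $\dot x=k$, $\dot k=-\frac12b^2\,df/dx$, and for $b\le b_c$ they give $k>0$ at all times. By continuity and compactness, for each $\mathcal T_0$ there is a $\delta>0$ such that
\begin{equation}
k\ge\text{const}>0\quad\text{up to time }\mathcal T_0+1\text{ on all rays with }b\le b_c+\delta.
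\label{noturn}
\end{equation}
In particular $\tau>2\mathcal T_0$ on $(b_c,b_c+\delta]$, so $\tau\to\infty$ as $b\downarrow b_c$.

We next obtain an estimate that turns an approximate solution into an error bound for $G_l$. Let $\eta=\mathrm{Im}\,\zeta$, and let $\mathcal P$ act on $H^2\cap H_0^1(0,\infty)$. All norms are $L^2$ norms. By Hardy's inequality $\|Y/x\|\le2\|Y'\|$, the operator $\mathcal P$ is closed and $\mathcal P(\zeta)^*=\mathcal P(\bar\zeta)$. The same inequality gives
\[
E\equiv\|Y'\|^2+\int(\lambda^2f+U-a^2)|Y|^2dx\ge-C_0\|Y\|^2,
\]
with $C_0>0$ independent of $l$. The term linear in $a$ drops out of
\[
\mathrm{Im}\Big(\bar\zeta\int\bar Y\,\mathcal PY\,dx\Big)=-\eta\,\big(E+|\zeta|^2\|Y\|^2\big).
\]
Hence $\|\mathcal PY\|\ge\frac12\eta|\zeta|\,\|Y\|$ for $\eta\ge\eta_0\equiv\sqrt{2C_0}$. The adjoint obeys the same bound, so $\mathcal P$ is invertible and $\|\mathcal P^{-1}\|\le2/(\eta|\zeta|)$.

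Fix a smooth cutoff $\chi$ equal to $1$ below $\frac12$ and to $0$ above $1$. Let $\psi_0$ be any compactly supported function such that $\psi_0-c_1\chi(x)\,x\log x$ is smooth and equals $1+G_0x+O(x^2)$ near $0$. Then $\mathcal P\psi_0\in L^2$, and the exact solution is $\psi=\psi_0-\mathcal P^{-1}\mathcal P\psi_0$. Two integrations by parts give $G_l-G_0=\int\psi\,\mathcal P(\psi-\psi_0)\,dx=-\int\psi\,\mathcal P\psi_0\,dx$. Therefore
\begin{equation}
|G_l-G_0|\le\|\mathcal P\psi_0\|\Big(\|\psi_0\|+\frac{2\|\mathcal P\psi_0\|}{\eta|\zeta|}\Big).
\label{green}
\end{equation}
Taking one fixed $\psi_0$ shows that $G_l$ is analytic for $\eta\ge\eta_0$, with
\begin{equation}
|G_l(\zeta)|\le C(\lambda+|\zeta|)^4 .
\label{poly}
\end{equation}

Now fix $\eta=\eta_0$ and $b_m\in(b_c,1)$. We claim that as $\omega\to\infty$, uniformly in $b=\lambda/\omega\le b_m$,
\begin{equation}
G_l(\omega+i\eta)=i\omega k_0\,\frac{1+R}{1-R}+o(\omega),\qquad
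R=\begin{cases}i\,e^{i\omega S-i\alpha-\eta\tau},& b>b_c,\\ 0,& b\le b_c.\end{cases}
\label{WKB}
\end{equation}
Away from $b_c$ this has the known WKB form~\cite{Festuccia,Dodelson}. What we need is an error bound that is uniform through $b_c$ and includes the term $c_1/x$.

We first remove the term $c_1/x$. Suppose that $Y$ is smooth and compactly supported, with $Y(0)=1$ and $\|Y\|=O(1)$, and that $Y=O(1)$ and $Y'=O(\omega)$ on a fixed interval $[0,x_0]$. Take
\[
\psi_0=Y+c_1x\log(\omega x)\,\chi(\omega x),\qquad G_0=Y'(0)+c_1\log\omega .
\]
Write $\mathcal P_0=\mathcal P-U$. On $x\le1/\omega$ the $1/x$ terms cancel, and $\mathcal P\psi_0-\mathcal P_0Y=O(\omega+|\log\omega x|)$. On $x\ge1/\omega$ this difference equals $UY$. Its norm is therefore $O(\omega^{1/2})$. If $\|\mathcal P_0Y\|=O(\omega)$, Eq.~(\ref{green}) gives
\begin{equation}
|G_l-Y'(0)|\le C\,\|\mathcal P_0Y\|+O(\omega^{1/2}),
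\label{reduce}
\end{equation}
where $C$ depends only on bounds for $\|Y\|$ and $\|\mathcal P_0Y\|/\omega$. Note that
\[
\mathcal P_0=-\partial_x^2-\omega^2k^2-2\omega(i\eta-a)+O(1).
\]
Fix $\mathcal T_0\geq1$, and take $\delta$ from (\ref{noturn}).

\emph{Case $b\le b_c+\delta$.} Let $\mathcal T(x)=\int_0^xdx/k$ be the travel time, and put
\[
Y=\chi(\mathcal T-\mathcal T_0)\,Y_0,\qquad
Y_0=\sqrt{\frac{k_0}{k}}\,\exp\Big[i\int_0^x\Big(\omega k+\frac{i\eta-a}{k}\Big)dx\Big].
\]
By (\ref{noturn}) the support of $Y$ contains no turning point. Differentiation gives $Y'(0)=i\omega k_0+O(1)$ and
\[
\mathcal P_0Y=-2i\omega\,\chi'(\mathcal T-\mathcal T_0)\,Y_0+O(1).
\]
Since $|Y_0|^2dx=k_0e^{-2\eta\mathcal T}d\mathcal T$, we have $\|Y\|^2\le1/(2\eta)$ and $\|\mathcal P_0Y\|\le C\omega e^{-\eta\mathcal T_0}+O(1)$, with $C$ independent of $\mathcal T_0$. In this range $|R|\le e^{-2\eta\mathcal T_0}$. By (\ref{reduce}), the error in (\ref{WKB}) is at most $C\omega e^{-\eta\mathcal T_0}+O(\omega^{1/2})$.

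\emph{Case $b_c+\delta\le b\le b_m$.} The turning point is uniformly simple. The Langer variable $\xi_0$, defined by $\xi_0\xi_0'^2=-k^2$ and $\xi_0(x_b)=0$, is smooth with $\xi_0'>0$ on an interval extending a fixed distance beyond $x_b$~\cite{Olver}. Write $-2(i\eta-a)/\xi_0'^2=F(\xi_0)$, and set
\[
\xi_1=\int_0^1F(\sigma^2\xi_0)\,d\sigma,\qquad \xi=\xi_0+\frac{\xi_1}{\omega},\qquad
Y_0=\frac{\omega^{1/6}}{\sqrt{\xi'}}\,\mathrm{Ai}(\omega^{2/3}\xi).
\]
Then $\xi_1+2\xi_0\,d\xi_1/d\xi_0=F$, which gives $\omega^2\xi\xi'^2=-\omega^2k^2-2\omega(i\eta-a)+O(1)$. Airy's equation now implies $\mathcal P_0Y_0=O(1)\,Y_0$. The argument of Ai is within $O(\omega^{-1/3})$ of the real number $\omega^{2/3}\xi_0$. The standard Airy asymptotics therefore show that $|Y_0|\le C|x-x_b|^{-1/4}$, and that $Y_0$ and $Y_0'$ are exponentially small a fixed distance beyond $x_b$. We cut $Y_0$ off there.

For $x<x_b$ the equation for $\xi_1$ integrates to $\sqrt{-\xi_0}\,\xi_1=-\int_x^{x_b}(i\eta-a)\,dx/k$. The same asymptotics then give
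\[
Y_0(0)=\frac{\sin\Sigma+O(\omega^{-1})}{\sqrt{\pi k_0}},\qquad
Y_0'(0)=-\omega\sqrt{\frac{k_0}{\pi}}\,\big[\cos\Sigma+O(\omega^{-1})\big],\qquad
\Sigma=\frac{\omega S+i\eta\tau-\alpha}{2}+\frac\pi4 .
\]
Since $|\sin\Sigma|\ge\sinh(\eta\tau/2)$, we may normalize to $Y=Y_0/Y_0(0)$. Eq.~(\ref{reduce}) yields $G_l=-\omega k_0\cot\Sigma+O(\omega^{1/2})$, which is (\ref{WKB}) because $R=e^{2i\Sigma}$.

In both cases together, the upper limit of the largest error divided by $\omega$ is at most $Ce^{-\eta\mathcal T_0}$. As $\mathcal T_0$ is arbitrary, (\ref{WKB}) follows.

\section{The formation of the holographic image}
\label{sec3}

We use the Gaussian source of~\cite{HKM1,Hu} at the south pole, with width $\sigma_0/\omega$ for a fixed $\sigma_0>0$. We give it a smooth, compactly supported time envelope $h$:
\begin{equation}
J_{\mathcal O}=e^{-i\omega t}h(t)\sum_l(-1)^l\frac{\lambda}{2\pi}\,g(\lambda/\omega)\,P_l(\cos\theta),
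\qquad g(b)=e^{-\sigma_0^2b^2/2}.
\end{equation}
The retarded response $\langle\mathcal O\rangle$ is the same sum with $h(t)$ replaced by
\begin{equation}
M_l(t)=\int\frac{d\nu}{2\pi}\,G_l(\omega+\nu+i\eta)\,\hat h(\nu+i\eta)\,e^{-i(\nu+i\eta)t},
\qquad \hat h(\mu)=\int h(t)e^{i\mu t}dt.
\label{M}
\end{equation}
By (\ref{poly}) and analyticity, $M_l(t)$ depends only on $h$ at times up to $t$. A monochromatic source that is smoothly switched on and then left on is therefore included.

The observer is at the north pole. The lens has a smooth transmission profile $w(\theta)$, even in $\theta$ and supported in $|\theta|<\pi$. Let $s=|\hat s|$ be the screen radius in units of the focal length, so that $s$ is the sine of the ring angle. The image amplitude is~\cite{HKM1}
\begin{equation}
\Psi(t,s)=\int d^2\hat x\;w(|\hat x|)\,\langle\mathcal O(t,|\hat x|)\rangle\,e^{-i\omega\hat x\cdot\hat s}.
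\end{equation}
We write $v(\theta)=w(\theta)\sqrt{\theta/\sin\theta}$, extended by zero to the real line, and fix a field of view $s\le s_m$ with $b_c<s_m<b_m<1$.

\medskip\noindent\textbf{Result 1.} \emph{Assume} (H1) \emph{and} (H2). \emph{For each fixed $t$, as $\omega\to\infty$ and uniformly in $0\le s\le s_m$,}
\begin{equation}
\frac{e^{i\omega t}\Psi}{\omega}=2i\sqrt{1-s^2}\,g(s)\sum_{n\ge1}\sum_{j\ge0}
h\big(t-n\tau(s)\big)\,v\big(n\varphi(s)-(2j+1)\pi\big)\,e^{i\vartheta_{nj}}+o(1),
\label{image}
\end{equation}
\emph{where $\vartheta_{nj}=n[\omega S(s)-\alpha(s)+\frac\pi2]+(2j+1)\pi(\omega s-\frac12)$. The sum is finite, and it is understood to be zero for $s\le b_c$.}
\medskip

The term $(n,j)$ is a ray that crosses the bulk $n$ times and reaches the lens after $j$ extra windings. The derivation uses Poisson summation, as in semiclassical scattering theory~\cite{Berry}.

We first evaluate (\ref{M}) for $b\le b_m$. The region $|\nu|>\omega^{1/2}$ is negligible, by (\ref{poly}) and the rapid decay of $\hat h$. On the rest we apply (\ref{WKB}) at the frequency $\omega+\nu$, with a slightly larger $b_m$. It gives $|G_l|\le C\omega$, so it suffices to treat bounded $\nu$. On compact subsets of $(b_c,1)$, Eq.~(\ref{legendre}) gives
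\[
(\omega+\nu)\,S\Big(\frac{\lambda}{\omega+\nu}\Big)=\omega S(b)+\nu\tau(b)+O(\omega^{-1}).
\]
Thus $R$ at the frequency $\omega+\nu$ equals $i\,e^{i\omega S-i\alpha}e^{i(\nu+i\eta)\tau}+o(1)$. This is uniform up to $b_c$, because both expressions are uniformly small near $b_c$. Expanding $(1+R)/(1-R)=1+2\sum_{n\ge1}R^n$ and integrating, we obtain
\begin{equation}
M_l(t)=i\omega k_0\Big[h(t)+2\sum_{n\ge1}e^{in(\omega S-\alpha+\pi/2)}\,h(t-n\tau)\Big]+o(\omega)
\label{echo}
\end{equation}
uniformly in $b\le b_m$. Since $\tau$ is bounded below on $(b_c,b_m]$ and diverges at $b_c$, only finitely many $n$ occur, and all of these terms vanish near $[0,b_c]$.

We turn to the lens. With $y=\omega s$,
\begin{equation}
e^{i\omega t}\Psi=\sum_l(-1)^lg(\lambda/\omega)\,M_l(t)\,K_l(y),\qquad
K_l(y)=\lambda\int_0^\pi w(\theta)P_l(\cos\theta)J_0(y\theta)\,\theta\,d\theta .
\label{sum}
\end{equation}
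We need three properties of the kernel:
\begin{gather}
\sum_l(-1)^lK_l(y)=0,\qquad |K_l(y)|\le C_m(1+|\lambda-y|)^{-m}\quad\text{for all }m\text{ and }y\ge0,\label{K12}\\
K_l(y)=\frac1{2\pi}\int v(\theta)e^{i(\lambda-y)\theta}d\theta+o(1)\quad\text{as }y\to\infty\text{ with }\lambda-y\text{ bounded}.\label{K3}
\end{gather}
The $K_l$ are the Legendre coefficients of $H=w\,(\theta/\sin\theta)J_0(y\theta)$. This function is smooth on the sphere and vanishes at the south pole, which gives the first property.

For the second, consider functions $A_0(\theta)J_0(y\theta)+A_1(\theta)\,\theta J_1(y\theta)$, with $A_0$ and $A_1$ smooth, even and supported in $\mathrm{supp}\,w$. Use $\partial_\theta J_0=-yJ_1$ and $\partial_\theta(\theta J_1)=y\theta J_0$. The operator $\nabla^2_{S^2}+y^2$ then preserves this form, and the new coefficients are at most linear in $y$, since the $y^2$ terms cancel. As $J_0$ and $J_1$ decay like the inverse square root of their argument,
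\[
\big\|(\nabla^2_{S^2}-\tfrac14+y^2)^mH\big\|\le C_m(1+y)^{m-1/2}
\]
in $L^2(\sin\theta\,d\theta)$. Pairing with $P_l$, whose norm is $\lambda^{-1/2}$, gives $|y^2-\lambda^2|^m|K_l|\le C_m\lambda^{1/2}(1+y)^{m-1/2}$ for all $m\ge0$. The second property follows from $1+y\le2(\lambda+y)$ and $\lambda\le(1+y)(1+|\lambda-y|)$.

For the third, we use the classical formula~\cite{Szego}
\[
P_l(\cos\theta)=\sqrt{\frac{2}{\pi\lambda\sin\theta}}\,\Big[\cos\Big(\lambda\theta-\frac\pi4\Big)+O(\lambda^{-1})\Big],
\]
valid on compact subsets of $(0,\pi)$, the bound $|P_l|\le C(\lambda\sin\theta)^{-1/2}$, and their analogues for $J_0$. The integrand of $K_l$, including the factor $\lambda$, is then bounded. Pointwise it equals $\pi^{-1}v\,[\cos(\lambda-y)\theta+\sin(\lambda+y)\theta]+o(1)$. Dominated convergence and the Riemann--Lebesgue lemma give (\ref{K3}).

Now insert (\ref{echo}) in (\ref{sum}). By (\ref{poly}) and (\ref{K12}), the modes with $b>b_m$ are negligible, and the error in (\ref{echo}) contributes $o(\omega)$. In the direct term, replacing $k_0g$ by its value at $b=s$ costs $O(1)$, and what is left vanishes by the first identity in (\ref{K12}). The echo terms are negligible for $s$ in a neighbourhood of $[0,b_c]$, where the sum in (\ref{image}) also vanishes.

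For the remaining $s$, the bound in (\ref{K12}) lets us restrict to bounded $\lambda-y$, with an error that is an arbitrarily small multiple of $\omega$. There we use (\ref{K3}), evaluate the amplitudes at $b=s$, and write $\omega S(b)=\omega S(s)-(\lambda-y)\varphi(s)+O(\omega^{-1})$. We then extend the sum to all integers $l$ and apply Poisson's formula,
\[
\sum_{l\in\mathbb Z}\frac{(-1)^l}{2\pi}\int v(\theta)\,e^{i(\lambda-y)(\theta-n\varphi)}d\theta
=\sum_{j\in\mathbb Z}v\big(n\varphi-(2j+1)\pi\big)\,e^{i(2j+1)\pi(y-1/2)}.
\]
The terms with $j<0$ vanish because $\varphi>0$. This proves Result~1.

If instead $f\le1$ everywhere, the first case of section~\ref{sec2} covers all $b\le b_m$. The same argument then gives $\Psi=o(\omega)$, so no ring appears at this order.

\section{The brightest Einstein ring of a short pulse}
\label{sec4}

We call the pulse \emph{short} if $h$ is supported in $[0,\Delta]$ with $\Delta<\min_{b_c<b\le s_m}\tau(b)$. This minimum is positive. We normalize $\max|h|=|h(t_*)|=1$ and $\max|v|=|v(\theta_*)|=1$.

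For a short pulse at most one term of (\ref{image}) is nonzero at each $s$, so the phases drop out. The brightness $|\Psi|^2/\omega^2$ converges uniformly to the continuous function
\begin{equation}
I(t,s)=B(s)\sum_{n,j}\big|h(t-n\tau(s))\big|^2\big|v(n\varphi(s)-(2j+1)\pi)\big|^2,\qquad
B(s)=4(1-s^2)g(s)^2 .
\label{I}
\end{equation}
It vanishes for $s\le b_c$, and it is bounded by the strictly decreasing function $B$. Let $s_R(t,\omega)$ be any point of $[0,s_m]$ at which $|\Psi|^2$ is largest. This is the definition of the ring radius used in~\cite{HKM1}.

\medskip\noindent\textbf{Result 2.} \emph{Assume} (H1) \emph{and} (H2). \emph{For every short pulse,}
\begin{equation}
\lim_{t\to\infty}\ \limsup_{\omega\to\infty}\ \big|s_R(t,\omega)-\sin\theta_c\big|=0 .
\end{equation}

The difficulty is that a near-critical ray returning at time $t$ may miss the lens. We show that at every late time some multiply reflected near-critical ray hits it.

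Fix $\epsilon\in(0,s_m-b_c)$. Since $\tau\to\infty$ at $b_c$, the interval $(b_c,b_c+\epsilon)$ has a subinterval on which $\tau'\ne0$. By (\ref{legendre}), $S(b)/b$ is strictly decreasing. We can therefore choose $b_0$ in this subinterval such that $\Omega=S(b_0)/b_0$ is an irrational multiple of $\pi$. Choose $\delta>0$ so small that
\[
B(b_0)\min_{|\theta-\theta_*|\le\delta}|v(\theta)|^2>B(b_c+\epsilon).
\]
Then choose an integer $K$ such that $0,\Omega,\dots,K\Omega$ meet every arc of length $\delta$ on the circle $\mathbb R/2\pi\mathbb Z$.

Let $n_0=\lfloor(t-t_*)/\tau(b_0)\rfloor$. For large $t$ and real $n\in[n_0,n_0+K]$, define $b_n$ near $b_0$ by $n\tau(b_n)=t-t_*$. Then $b_n\to b_0$ uniformly as $t\to\infty$, and (\ref{legendre}) gives
\[
\frac{d}{dn}\big[n\varphi(b_n)\big]=\varphi-\frac{\tau\varphi'}{\tau'}=-\frac{S(b_n)}{b_n}\ \longrightarrow\ -\Omega .
\]
For integer $n$ in this range, the angles $n\varphi(b_n)$ thus form an arithmetic progression of step $-\Omega$, up to $o(1)$. For every sufficiently large $t$, one of them lies within $\delta$ of $\pi+\theta_*$ modulo $2\pi$. For this $n$ we have $|h(t-n\tau(b_n))|=1$, and hence $I(t,b_n)>B(b_c+\epsilon)$.

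On the other hand, $I\le B(b_c+\epsilon)$ everywhere outside $(b_c,b_c+\epsilon)$. By uniform convergence, $s_R(t,\omega)$ lies in this interval for all large $\omega$. This proves Result~2.

\section{The ring in conformal gravity and comparison with earlier results}
\label{sec5}

Suppose that the cubic $f$ exceeds $1$ somewhere outside the horizon, and let $z_p$ be the position of its maximum there. In this section primes on $f$ denote $z$ derivatives. The constraint (\ref{constraint}) is equivalent to the identity $f''^2-2f'f'''=4q^2$. Hence $f''(z_p)=-2q$, and
\begin{equation}
f=f_p-q(z-z_p)^2+d(z-z_p)^3 .
\label{normal}
\end{equation}
Any other critical point is a local minimum. If it lies in $(0,z_p)$, then $f<1$ there, so (H2) holds. Define $\beta>0$ by $\beta^2=1+d\,z_p/q$. Evaluating (\ref{normal}) and its derivatives at $z=0$ gives
\begin{equation}
\cot^2\theta_c=f_p-1=q\beta^2z_p^2,\qquad c_0=q(2-3\beta^2),\qquad
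c_1=qz_p(3\beta^2-1),\qquad d=-\frac{q(1-\beta^2)}{z_p}.
\label{param}
\end{equation}
The first relation shows that $\beta$ is indeed real. The photon sphere radii of this solution were found in~\cite{Kusano}. For $d\ne0$, eliminating $\beta$ and $z_p$ gives
\begin{equation}
\cot^2\theta_c=\frac{(q+c_0)^2(2q-c_0)}{27d^2}.
\end{equation}
By Result~2, this is the limiting angle of the brightest holographic ring.

For the thermodynamics we take $d<0$. This is the family that contains Schwarzschild--AdS, and by (\ref{param}) it has $-q<c_0<2q$. Introduce
\[
p_\pm=q\pm c_0,\qquad \varrho=z_h/z_p>1,\qquad N=p_+\varrho^2+3p_- .
\]
We have $p_+>0$ and $p_++3p_-=2(2q-c_0)>0$, so $N>0$. In these variables $d=-p_+\varrho r_h/3$ and $c_1=p_-/(\varrho r_h)$. The horizon condition, the ring angle and the temperature become%
\footnote{The square root carries a minus sign in the temperature formula printed in~\cite{Hu}. The values quoted there, such as $T=0.914$ for $r_h=Q=0.1$ and $c_0=0.5$, correspond to the plus sign.}
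\begin{gather}
r_h^2=\frac{p_+\varrho}{3}-c_0-\frac{p_-}{\varrho},\qquad
\tan\theta_c=\frac{\sqrt3\,\varrho\,r_h}{\sqrt{2q-c_0}},\label{hor}\\
4\pi T=2r_h+\frac{\sqrt D}{r_h},\qquad
D=\Big(\frac{N}{3\varrho}\Big)^2=r_h^4+2c_0r_h^2+\frac{4q^2-c_0^2}{3}.\label{temp}
\end{gather}
We call the black hole \emph{small} if $(\partial T/\partial r_h)_{u,c_0}<0$, and \emph{large} if this derivative is positive.

\medskip\noindent\textbf{Result 3.} \emph{For the black holes with $d<0$ that have a photon ring, the following hold.}
\begin{itemize}
\item[(i)] \emph{For $-1<c_0<2$, the derivative $(\partial\theta_c/\partial T)_{u,c_0}$ is negative for small black holes and positive for large ones.}
\item[(ii)] \emph{For $u>0$, the derivative $(\partial\theta_c/\partial u)_{T,c_0}$ is positive for small black holes and negative for large ones.}
\item[(iii)] \emph{The derivative $(\partial\theta_c/\partial c_0)_{r_h,Q}$ is positive if and only if $c_0\ge q$ or}
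\begin{equation}
r_h^2<\frac{(q+c_0)(6q^2-3qc_0+c_0^2)}{3(q-c_0)(3q-c_0)}.
\label{threshold}
\end{equation}
\end{itemize}

To prove this, regard $L=\log\tan\theta_c$ and $T$ as functions of $(r_h,q,c_0)$. The first equation in (\ref{hor}) gives
\[
N\,d\log\varrho=6\varrho r_h\,dr_h-(\varrho^2-3)\,dq-(\varrho^2-3\varrho+3)\,dc_0 .
\]
From (\ref{hor}) and (\ref{temp}) we then find
\begin{gather}
r_hL_{r_h}=\frac{3(\varrho-1)(p_+\varrho+p_-)}{N},\qquad
L_q=-\frac{3q(\varrho^2-1)}{N(2q-c_0)},\qquad
L_{c_0}=\frac{3(\varrho-1)(3q-c_0-p_-\varrho)}{2N(2q-c_0)},\\
4\pi r_h^2T_{r_h}=\frac{4p_+\varrho^2r_h^2}{N}-\frac{N}{3\varrho},\qquad
4\pi r_hT_q=\frac{4q\varrho}{N}.
\end{gather}

For (i), note that $q\,dq=Q^2\,d\log r_h$ at fixed $u$. Hence
\[
r_h\Big(\frac{\partial L}{\partial r_h}\Big)_{u,c_0}
=\frac{3(\varrho-1)}{N(2q-c_0)}\Big[(1+q^2+qc_0-c_0^2)(\varrho-1)+2(1+q^2-qc_0)\Big].
\]
For $q\ge1$ and $-1<c_0<2$, the coefficient of $\varrho-1$ in the bracket is at least $(2-c_0)(1+c_0)>0$, and the last term exceeds $2(q-1)^2$. So $\theta_c$ increases with $r_h$ at fixed $u$, which gives (i).

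For (ii), eliminating $r_h^2$ with (\ref{hor}) factorizes the Jacobian:
\[
\mathcal J\equiv L_{r_h}T_q-L_qT_{r_h}
=\frac{3q(\varrho-1)^2\,[\,p_+\varrho^2+(2\varrho+1)p_-]}{4\pi r_h^2\,\varrho N(2q-c_0)} .
\]
Since $p_->-p_+/3$, the bracket exceeds $p_+(\varrho-1)(3\varrho+1)/3$, so $\mathcal J>0$. Statement (ii) now follows from
\[
\Big(\frac{\partial L}{\partial u}\Big)_{T,c_0}
=-\frac{ur_h^2}{q}\,\frac{\mathcal J}{(\partial T/\partial r_h)_{u,c_0}} .
\]

For (iii), $L_{c_0}>0$ exactly when $p_-\varrho<3q-c_0$. This is automatic if $p_-\le0$. Otherwise we insert $\varrho=(3q-c_0)/p_-$ in the expression (\ref{hor}) for $r_h^2$, which increases with $\varrho$, and obtain (\ref{threshold}). This proves Result~3.

Both branches occur. For $-1<c_0\le1$, Eq.~(\ref{hor}) has a solution $\varrho>1$ for all $r_h>0$ and $u\ge0$. It has $c_1\ge0$, so $f$ rises to a single maximum and has a single positive zero. By (\ref{temp}), $T$ diverges both as $r_h\to0$ and as $r_h\to\infty$. The temperature scan in~\cite{Hu} has $u=1$, $c_0=\frac12$ and $0.1\le r_h\le0.7$. It ends just beyond the minimum of (\ref{temp}) near $r_h=0.6$, so it samples almost only small black holes. Schwarzschild--AdS, with $c_0=q=1$, shows both signs in (i) as well. The sign of the temperature dependence therefore cannot separate conformal gravity from Einstein gravity.

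To separate them we use the rings of the first echo. Let $s_j=\sin\theta_j$ be the smallest solution of $\varphi(s_j)=(2j+1)\pi$ in $(b_c,1)$. It exists for large $j$, and $s_j\to b_c$, because $\varphi=(\tau-S)/b$ diverges at $b_c$.

\medskip\noindent\textbf{Result 4.} \emph{For every black hole of the family with $f_p>1$, as $j\to\infty$,}
\begin{equation}
1-\frac{\tan^2\theta_c}{\tan^2\theta_j}=\frac{64}{\beta^2(1+\beta)^4}\,e^{-(2j+1)\pi\gamma}\,\big(1+o(1)\big),
\qquad \gamma=(1+Q^2)^{1/4},
\label{rings}
\end{equation}
\emph{and the sequence $\theta_j$ determines $Q$, $c_0$, $c_1$ and $d$. If the pulse is short, $|h|$ peaks only at $t_*$, and $\theta_*=0$, then $s_j$ is asymptotically the brightest ring at the time $t_j=t_*+\tau(s_j)$:}
\begin{equation}
\lim_{j\to\infty}\ \limsup_{\omega\to\infty}\ \frac{|s_R(t_j,\omega)-s_j|}{s_j-b_c}=0 .
\label{flash}
\end{equation}

We follow the strong-deflection method of Bozza~\cite{Bozza}. Put $X=z_p-z$, $W=X\sqrt{1-(1-\beta^2)X/z_p}$ and $W_t^2=(b_c^{-2}-b^{-2})/q$. By (\ref{normal}),
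\[
\frac{\gamma\varphi}{2}=\int_{X_t}^{z_p}\frac{dX}{\sqrt{W^2-W_t^2}},
\]
where $X_t$ is the turning point. Near $X=0$ the function $W$ is a smooth coordinate with $dX/dW=1+O(W)$. We integrate the leading term exactly and apply dominated convergence to the rest. As $b\downarrow b_c$, this gives
\begin{equation}
\frac{\gamma\varphi}{2}=\log\frac{2z_p}{W_t}+\int_0^{z_p}\Big(\frac1W-\frac1X\Big)dX+o(1)
=\log\frac{8z_p}{(1+\beta)^2W_t}+o(1).
\label{log}
\end{equation}
Together with (\ref{param}), this is (\ref{rings}). For Schwarzschild--AdS, $\beta^2=\frac13$ and the prefactor is $432(7-4\sqrt3)$, in agreement with the classical value.

The limit of the sequence $\theta_j$ gives $\theta_c$. Its rate of convergence gives $q=\gamma^2$, and hence $Q$. The prefactor in (\ref{rings}) is strictly decreasing in $\beta$, so it gives $\beta$. Eq.~(\ref{param}) then gives $z_p$, $c_0$, $c_1$ and $d$.

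It remains to prove (\ref{flash}). As $\omega\to\infty$, every limit point $s$ of $s_R(t_j,\omega)$ maximizes $I(t_j,\cdot)$. Since $I(t_j,s_j)=B(s_j)$ and $I\le B$, we have $b_c<s\le s_j$. By (\ref{legendre}) and (\ref{log}),
\[
\tau(b)=-\frac{b_c}{\gamma}\log(b-b_c)+\text{const}+o(1).
\]
Hence $\tau(s)\ge\tau(s_j)-o(1)$, and for large $j$ only $n=1$ can contribute at $s$. Then $|h(t_j-\tau(s))|^2\ge B(s_j)/B(s)\to1$, which forces $\tau(s)-\tau(s_j)\to0$. Therefore $(s-b_c)/(s_j-b_c)\to1$. This proves Result~4.

For comparison, take any static solution $-\mathcal A\,dt^2+dr^2/\mathcal B+r^2d\Omega^2$ of Einstein's equations with a nondegenerate unstable photon sphere. There $r\mathcal A'=2\mathcal A$, with primes now denoting $r$ derivatives. The swept angle behaves as $-\gamma^{-1}\log(b-b_c)+\text{const}+o(1)$, with $\gamma^2=\mathcal B\,(1-r^2\mathcal A''/2\mathcal A)$~\cite{Bozza}. At the same radius the field equations give $8\pi(\rho+p_\perp)=\mathcal B\mathcal A''/2\mathcal A+(1-\mathcal B)/r^2$, where $\rho$ is the energy density and $p_\perp$ the tangential pressure. So the null energy condition implies
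\begin{equation}
\gamma^2=1-8\pi r^2(\rho+p_\perp)\le1 .
\end{equation}
This bound is known~\cite{Gallo,Walia}. It is also known that neutral static black holes of conformal gravity have the Schwarzschild exponent~\cite{Kala}. With charge, Result~4 gives
\begin{equation}
\lim_{j\to\infty}\frac{\theta_{j+1}-\theta_c}{\theta_j-\theta_c}=e^{-2\pi(1+Q^2)^{1/4}}<e^{-2\pi},
\end{equation}
whatever the values of $T$ and $c_0$. No such Einstein black hole obeying the null energy condition has this ring sequence. The inequality relies on the sign of the Maxwell term in~\cite{Li,Hu}. For the opposite sign, used in~\cite{Kusano}, one has $q<1$, and $\gamma=\sqrt q$ alone no longer separates the theories.

\section{Conclusions}
\label{sec6}

We have derived the high-frequency holographic image of a spherical AdS black hole for a source switched on at a finite time. The limiting image is dark inside the photon ring, and outside it is an explicit finite sum over reflected null rays. For a short pulse, the ring of greatest surface brightness converges to the photon ring at late times. This gives a setting in which the agreement seen numerically in~\cite{HKM1,Hu} is a theorem.

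For the charged black hole in conformal gravity, the dependence on $T$ and $u$ reported in~\cite{Hu} is that of small black holes, and it reverses for large ones. The growth with $c_0$ holds precisely when $c_0\ge q$ or the horizon is below the threshold (\ref{threshold}). The first-echo rings determine the metric, and their spacing distinguishes the charged solution from Einstein gravity with the null energy condition. Since consecutive gaps shrink asymptotically by a factor of at least $e^{2\pi}$, this test requires high resolution.

The results assume a probe scalar of mass squared $-2$, an observer opposite the source, a smooth aperture, and a field of view that excludes grazing incidence. The limit $\omega\to\infty$ is taken before $t\to\infty$. We make no claim about a strictly stationary source, for which these limits are taken in the opposite order.

\end{document}
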